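# The Optimal Price of Conditional Validity for Conformal p-values

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much clean data must be withheld from a black-box outlier detector to obtain tests that are valid conditionally on the data. If $k$ out of $N$ observations are withheld, split conformal inference gives up an amount of order $k^{-1/2}$ in significance level. We construct tests that remain conditionally valid in finite samples, for every algorithm and every distribution, but give up only order $N^{-1/2}+(\eta/k)^{1/2}+1/k$. Here $\eta$ measures how much the detector changes when retrained, and it need not be known. We prove that no procedure can improve on any of the three terms, even with full knowledge of the algorithm. In particular, for detectors converging at the parametric rate, withholding slightly more than $\sqrt N$ points calibrates as accurately as a second sample of size $N$. We also find the minimax loss of power relative to an oracle that trains on all the data and knows the null distribution, and we show that sample splitting misses it by a polynomial factor. At a logarithmic cost, the tests yield p-values with conditional false discovery rate control.

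***Keywords:*** Conformal inference, outlier detection, training-conditional validity, sample splitting, minimax rates.

## 1 Introduction

### 1.1 Problem statement and motivation

A practitioner holds clean observations $\mathcal D=(X_1,\dots,X_N)$, drawn independently from an unknown distribution $P$, and must decide which future points come from elsewhere. A learning algorithm $\mathcal A$, applied to the first $n$ observations, returns a score $\hat s_n$ whose small values suggest an outlier. The algorithm is arbitrary; if it is randomized, we condition on its seed.

Let $F_n$ be the distribution function of $\hat s_n(X)$ for a fresh $X\sim P$, given the training data. We take every $F_n$ to be continuous. Our methods use only ranks, so this can be arranged by attaching an independent tie-breaker to each point. The *oracle p-value* is $u_n=F_n\circ\hat s_n$. Its power at level $\tau$ against an outlier distribution $Q$ is
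$$\beta_n(\tau)=Q\{x:u_n(x)<\tau\}.$$

Since $F_n$ is unknown, it must be replaced by a calibration step. Bates, Candès, Lei, Romano and Sesia [1] argued that someone who reuses one data set for many tests needs p-values $\hat u$ with *calibration-conditional validity* (CCV):
$$\mathbb P\Big[\,P\{x:\hat u(x)\le t\}\le t\ \text{ for all }t\in(0,1)\Big]\ge1-\delta. \tag{1}$$
The outer probability is over $\mathcal D$. For a single level $t$, we call a data-dependent rejection region $\Gamma$ *$(t,\delta)$-valid* if, for every $P$ as above,
$$\mathbb P\big[P(\Gamma)\le t\big]\ge1-\delta. \tag{2}$$

The construction in [1] trains on $N-k$ points and calibrates on the other $k$. Its false positive rate then falls short of $t$ by about $\sqrt{t\log(1/\delta)/k}$. Thus a small $k$ makes the test conservative, while a large $k$ weakens the score. Whether other hold-out schemes can do better was left open in [1]. We answer this question for all possible schemes.

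### 1.2 Preview of contributions

Throughout, $L=\log(1/\delta)$. The central quantity is
$$\varepsilon(t,\eta,L)=\sqrt{\frac{tL}{N}}+\sqrt{\frac{\eta L}{k}}+\frac Lk, \tag{3}$$
where $\eta\le t$ is, roughly, the mass of inliers that change sides of the threshold when the score is retrained.

In Section 2 we calibrate an early fit on almost all the data. We then pass its threshold to later fits through sign tests on shrinking hold-out sets. This takes about $\log_2(N/k)$ refits and is valid for every algorithm (Theorem 1). The final test uses $\hat s_{N-k}$ and gives up only $O(\varepsilon)$ in level (Theorem 2). Hence the hold-out size needed for a precision $\varepsilon$ drops from order $tL/\varepsilon^2$ to order $\eta L/\varepsilon^2+L/\varepsilon$.

In Section 3 we show that (3) is optimal up to a constant factor (Theorem 3). The lower bound covers every valid procedure, including those based on cross-validation, bagging or unlimited refitting. The term $L/k$ persists even when all fits coincide on the inliers.

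We then compare with the oracle that trains on all $N$ points. Suppose that adding a fraction $x$ of the data changes at most a proportion of order $x^\gamma$ of the rejection region, where $0<\gamma<1$. Under regularity conditions on the power curves, the minimax loss of power has order
$$(Nt)^{-1/(3-\gamma)},$$
whereas sample splitting loses at least order $(Nt)^{-1/3}$ (Theorem 4). These bounds are uniform in $t$, so they cover the small levels used in multiple testing. A tuning-free version attains the rate up to an iterated logarithm (Theorem 5).

Section 4 gives two extensions. The main proofs are in Appendix A.

### 1.3 Related work

Conditional guarantees for sample splitting descend from tolerance limits [2] and were developed in [3, 1]. The choice of split is studied in [4]. Bian and Barber [5] showed that full conformal inference and the jackknife+ [6] have no such guarantee in general. For CV+ they bounded the conditional error rate by twice the nominal level plus a term of order $k^{-1/2}$, up to logarithms, where $k$ is the fold size. Guarantees for leave-one-out methods are available if the algorithm is *assumed* to be stable [7, 8], but black-box tests of stability have little power [9]. In this paper, instability can reduce power but never affects validity.

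The closest earlier idea is Recursive PAC-Bayes, due to Wu, Zhang, Chérief-Abdellatif and Seldin [10], which builds on [11]. It bounds the risk of a randomized classifier through a chain of excess losses on nested validation sets. We borrow this nested design, whose variance reduction is also the principle of multilevel Monte Carlo [12]. The paired test we use is McNemar's [13]. What is new here is the exact transfer of data-dependent ranks, its power analysis, and the matching lower bounds.

Existing lower bounds address tests of an algorithm's expected risk [14], the cross-validation estimator [15], and the calibration size needed for a fixed score [16]. Ours combines a finite-population argument in the spirit of [17] with additive secret sharing [18]. Other extensions of [1] learn the score from the test data [19] or bound false discovery proportions [20], and are complementary to this work.

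## 2 Conditional calibration with nested hold-out sets

### 2.1 Warm up: comparing two regions

Suppose an old rejection region is known to have mass at most $t$, and a new region is proposed. It suffices to compare their masses, and only points lying in exactly one of them are informative. If the regions nearly agree, this comparison is much more accurate than an estimate of either mass.

For finite sets $A$ and $B$, define the sign-test p-value
$$S(A,B)=\mathbb P\big[\mathrm{Bin}(|A\triangle B|,1/2)\le|B\setminus A|\big].$$
It is small when $B$ is markedly smaller than $A$.

**Lemma 1 (Sign test).** *The function $S$ is nonincreasing in $A$ and nondecreasing in $B$ with respect to inclusion. Let $A$ and $B$ index those among $h$ independent draws from $P$ that fall in fixed regions $R$ and $R'$, respectively, and let $\alpha\in(0,1)$.*

*(a) If $P(R)=P(R')$, then $\mathbb P[S(A,B)\le\alpha]\le\alpha$.*

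*(b) If $P(R'\setminus R)\le\eta$, $\lambda\ge\log(1/\alpha)$ and $P(R)-P(R')\ge5\sqrt{\eta\lambda/h}+12\lambda/h$, then $\mathbb P[S(A,B)>\alpha]\le e^{-\lambda}$.*

### 2.2 A generic strategy to transfer calibration between fits

Fix hold-out sizes $N\ge k_0\ge\dots\ge k_J=k\ge1$ and positive budgets $\delta_1,\dots,\delta_J$ with sum at most $\delta'<1$. Stage $j$ trains on the first $n_j=N-k_j$ observations and holds out the indices $H_j=\{n_j+1,\dots,N\}$. Let $B_j(r)$ consist of the $r$ indices in $H_j$ with the lowest scores under $\hat s_{n_j}$.

Starting from a rank $\rho_0(i)=i\in\{0,\dots,k_0\}$, define
$$\rho_j(i)=\min\Big\{r\in\{0,\dots,k_j\}:\ S\big(B_{j-1}(\rho_{j-1}(i))\cap H_j,\ B_j(r)\big)>\delta_j\Big\}. \tag{4}$$
In words, the new region grows until it is no longer significantly smaller than the old one. The minimum exists because $S=1$ at $r=k_j$. It is nondecreasing in $i$ by Lemma 1.

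Let $z_{j,i}$ be the $\rho_j(i)$-th lowest score in $H_j$ at stage $j$, or $-\infty$ if $\rho_j(i)=0$. Set
$$\Gamma_{j,i}=\{x:\hat s_{n_j}(x)<z_{j,i}\},\qquad V_{j,i}=P(\Gamma_{j,i}).$$
The initial false positive rates $U_{(i)}=V_{0,i}$ are the order statistics of $k_0$ independent uniform variables, with $U_{(0)}=0$.

**Theorem 1 (Conditional validity).** *Fix any algorithm, any $P$, and any $t\in[0,1]$. With probability at least $1-\delta'$,*
$$U_{(i)}\le t\ \Longrightarrow\ V_{j,i}\le t\qquad\text{for all }i\text{ and }j. \tag{5}$$
*Consequently:*

*(a) If $i(t)$ is the largest $i$ with $\mathbb P[U_{(i)}\le t]\ge1-\delta_0$, then $\Gamma_{J,i(t)}$ is $(t,\delta_0+\delta')$-valid.*

*(b) If $b_1\le\dots\le b_{k_0}\le 1$ satisfy $\mathbb P[U_{(i)}\le b_i\text{ for all }i\ge1]\ge1-\delta_0$, then*
$$\hat u(x)=\min\{b_i:x\in\Gamma_{J,i}\},\qquad\min\emptyset=1,$$
*satisfies (1) with $\delta=\delta_0+k_0\delta'$.*

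For $J=0$, part (b) is the adjustment of [1]. Their finite-sample sequences $(b_i)$ can be used unchanged, with $k_0$ as the calibration size.

Given $\mathcal D$, independent test points have independent p-values. The Benjamini–Hochberg (BH) procedure at level $\alpha$ has false discovery rate (FDR) at most $\pi_0\alpha$ for independent p-values with super-uniform nulls, where $\pi_0$ is the proportion of nulls [21, 22]. This gives the following.

**Corollary 1 (Conditional FDR control).** *With probability at least $1-\delta$ over $\mathcal D$, the BH procedure applied to $\hat u$ has conditional FDR at most $\pi_0\alpha$. This holds simultaneously for all $\alpha$ and all distributions of test points that are mutually independent and independent of $\mathcal D$.*

### 2.3 Power analysis

Write $\Gamma=\Gamma_{J,i(t)}$ and $V=P(\Gamma)$. Since $\{u_{N-k}<V\}\subseteq\Gamma$,
$$Q(\Gamma)\ge\beta_{N-k}(V)\qquad\text{for every }Q. \tag{6}$$
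So $V$ is an effective level, and a lower bound on $V$ bounds the power against all alternatives at once.

For scores $s,s'$ with oracle p-values $u,u'$, define their *disagreement*
$$d_t(s,s')=\sup_{\tau\le t}P\{u\le\tau<u'\}=\tfrac12\sup_{\tau\le t}P\big(\{u\le\tau\}\triangle\{u'\le\tau\}\big).$$
This is a pseudometric bounded by $t$. Moreover,
$$d_1(s,s')\le\sup_zP\big(\{s\le z\}\triangle\{s'\le z\}\big)\le P\{s\ne s'\}. \tag{7}$$
Indeed, moving the threshold of $s'$ until the two regions have equal mass at most doubles the mass of their symmetric difference.

From now on, $k\le N/2$ and we use the dyadic schedule
$$J=\lfloor\log_2(N/k)\rfloor,\qquad k_0=N-k,\qquad k_j=2^{J-j}k\quad(1\le j\le J).$$
Unless stated otherwise, $\delta_1=\delta'/2$ and $\delta_j=2^{j-J-2}\delta'$ for $j\ge2$.

**Theorem 2 (Effective level).** *Let $t\in(0,1)$, $\delta\le1/2$ and $\delta_0=\delta'=\delta/2$. For $\gamma\in[0,1)$, set*
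$$\eta=\max_{2\le j\le J}\,(k/k_j)^\gamma\,d_t(\hat s_{n_{j-1}},\hat s_{n_j}),$$
*with $\eta=0$ if $J=1$. For every $x\ge0$, with probability at least $1-\delta e^{-x}$,*
$$V\ge t-C_\gamma\,\varepsilon(t,\eta,L+x),$$
*where $C_\gamma$ depends only on $\gamma$.*

Neither $\gamma$ nor $\eta$ is an input to the method. Since $\eta\le t$, the bound is never worse in order than that of sample splitting.

To obtain p-values, apply Theorems 1(a) and 2 at all multiples of $1/N$, with $\delta/N$ in place of $\delta$. The regions are nested, so they define a CCV p-value. It obeys the same bound at all levels simultaneously, with $\log(N/\delta)$ in place of $L$. On that event, if $R$ out of $m$ test points have oracle p-values below the bound at $t=\alpha R/m$, the BH procedure rejects all of them.

For convergent algorithms, even the leading constant is that of a full-size calibration set.

**Corollary 2 (Asymptotically free calibration).** *Suppose $\mathbb E\,d_1(\hat s_n,s)\le\omega_n\downarrow0$ for some fixed, continuously distributed score $s$. Let $k=o(N)$ and*
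$$g_N=k\big/\big(\sqrt N+N\omega_{\lceil N/2\rceil}\big)\to\infty .$$

*(a) Fix $t$ and $\delta$. If $\delta'\to0$ slowly enough and $\delta_0=\delta-\delta'$, then*
$$\sqrt N\,(V-t)\big/\sqrt{t(1-t)}\ \xrightarrow{d}\ \mathcal N(-z_{1-\delta},1),$$
*where $z_{1-\delta}$ is the standard normal quantile. This is the limit for split conformal inference with $N$ additional calibration points.*

*(b) If also $g_N/\log N\to\infty$ and $\omega_k\log N\to0$, then $\delta'=\delta/N^2$ gives*
$$\max_i|V_{J,i}-U_{(i)}|=o_{\mathbb P}(N^{-1/2}).$$

A sequence $k=o(N)$ with $g_N\to\infty$ exists for every convergent algorithm. If $s(X)$ has a bounded density and $\mathbb E\|\hat s_n-s\|_\infty=O(n^{-1/2})$, then (7) gives $\omega_n=O(n^{-1/2})$. The requirement is then just $\sqrt N\ll k\ll N$. The sup-norm condition holds, for example, for kernel density scores with a fixed bounded positive definite kernel.

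## 3 The price of conditional validity

### 3.1 A negative result: no procedure can withhold less

In this section a *procedure* is any measurable, possibly randomized map from $\mathcal D$ to a region $\Gamma$. It may be tailored to $\mathcal A$, and $\Gamma$ need not be a level set of any fitted score.

**Theorem 3 (Lower bound).** *Fix $N$, $1\le k\le N/2$, $t\in(0,1/2]$, $\delta\in(0,1)$ and $\eta\in[0,t]$. There is a symmetric algorithm on $\mathbb R$ with the following property. For every $(t,\delta)$-valid procedure, there are $P$ and $Q$ such that, with probability at least $1-\delta^{1/4}$:*

*(a) $d_1(\hat s_n,\hat s_{n'})\le\eta$ for all $n,n'\le N-k$; and*

*(b) $Q(\Gamma)<\beta_{N-k}(\tau)$ for every $\tau>0$ with $\tau\ge t-\min\{\varepsilon(t,\eta,L),1\}/150$.*

Together with (6) and Theorem 2, this identifies (3) as the optimal loss of level. The case $\eta=0$ has two notable consequences. A precision of order $N^{-1/2}$ requires $k$ of order at least $\sqrt N$, however stable the fits are. Also, if $t\le\min\{L/k,1\}/150$, a valid procedure can be less powerful than the oracle at *every* positive level.

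The proof hides rare patterns in groups of about $N/k$ observations. The sample may contain no complete pattern, although a fraction of order $L/k$ of future inliers would complete one together with the training data. The patterns are encoded so that an incomplete group reveals nothing, and therefore no amount of computation can detect this risk.

### 3.2 A positive result: nested calibration is minimax

We now let the procedure choose $k$, and we measure its *regret* $(\beta_N(t)-Q(\Gamma))_+$ against the full-data oracle. Fix $\kappa\ge1$ and $\gamma\in(0,1)$. Call $(P,Q)$ *regular* for $\mathcal A$ if, whenever $N/2\le n\le n'\le N$:

1. $\mathbb E\,d_t(\hat s_n,\hat s_{n'})\le\kappa\,t\,\{(n'-n)/N\}^\gamma$;
2. $\mathbb E\,(\beta_N(t)-\beta_n(t))_+\le\kappa\,(N-n)/N$;
3. $\beta_n(\tau)\ge(\tau/t)\,\beta_n(t)$ for all $\tau\in[0,t]$, almost surely.

The first condition quantifies stability. For example, the distance to the nearest training point changes on a set of expected mass at most $(n'-n)/n'$. By (7), it satisfies this condition for every $\gamma$ and every $P$, with $\kappa=2/t$. The second condition bounds the slope of the learning curve. The third holds whenever power is concave in the level.

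Define
$$\mathcal R=\sup_{\mathcal A}\ \inf_{\Gamma}\ \sup_{(P,Q)\text{ regular}}\mathbb E\,(\beta_N(t)-Q(\Gamma))_+,$$
where the infimum is over $(t,\delta)$-valid procedures. Validity is still required whether or not the problem is regular.

**Theorem 4 (Minimax regret).** *Let $\delta\le1/2$. There are positive constants $c,C,\ell_0$, depending only on $(\delta,\gamma,\kappa)$, such that for $t\le1/2$ and $Nt\ge\ell_0$,*
$$c\,(Nt)^{-1/(3-\gamma)}\ \le\ \mathcal R\ \le\ C\,(Nt)^{-1/(3-\gamma)}.$$
*Nested calibration with $k=\lceil N(Nt)^{-1/(3-\gamma)}\rceil$ attains the upper bound. If the infimum is restricted to split conformal regions, with any hold-out size and any rank, the value is at least $c\,(Nt)^{-1/3}$.*

As $\gamma\to1$, the exponent approaches $1/2$, the exponent for calibrating a score that needs no training.

### 3.3 A positive result: the hold-out size can be chosen from the data

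The optimal $k$ depends on $\gamma$, but the method can decide for itself when to stop retraining. Let $\ell=Nt\ge16$. Use the dyadic schedule with $k=\lceil N/\sqrt\ell\rceil$ and $\delta_0=\dots=\delta_J=\delta/(J+1)^3$, and write $z_j=z_{j,i(t)}$.

For each $j\ge1$, run the same construction on the negated scores at level $1-t+tk_j/N$, and call its stage-$j$ threshold $-\bar z_j$. This needs no further fits. The event $\bar z_j\le z_j$ certifies that at most a fraction $k_j/N$ of the level has been lost. Let $\hat\jmath$ be the last stage at which it occurs, or $0$ if there is none.

**Theorem 5 (Adaptation).** *The region $\Gamma_{\hat\jmath,i(t)}$ is $(t,\delta)$-valid for every algorithm. For each fixed $(\delta,\gamma,\kappa)$, as $\ell\to\infty$, its regret is*
$$O_{\mathbb P}\big((\log\log\ell/\ell)^{1/(3-\gamma)}\big),$$
*uniformly over $t\le1/2$, algorithms and regular pairs.*

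## 4 Extensions

### 4.1 P-values below the resolution of the last hold-out set

Sparse multiple testing problems call for p-values smaller than $1/k$. By Theorem 3 the last fit alone cannot always support these, but earlier fits can. In the setting of Theorem 1(b), let $j(i)$ be the last stage with $\rho_j(i)\ge1$, and define
$$\tilde u(x)=\min\{b_i:\ x\in\Gamma_{j(i'),i'}\text{ for all }i'\ge i\},\qquad\min\emptyset=1.$$
For $t<1$, we have $\{\tilde u\le t\}\subseteq\Gamma_{j(i),i}$, where $i$ is the largest index with $b_i\le t$; if there is no such index, the set is empty. Since (5) covers all stages, $\tilde u$ satisfies (1) with the same $\delta$.

Moreover $\tilde u\le\hat u$, because $x\in\Gamma_{J,i}$ forces $j(i')=J$ for all $i'\ge i$. A point that scores below the whole hold-out set at every stage receives $b_1$, the smallest value available with $N-k$ calibration points.

### 4.2 Prediction sets

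Let each observation be a pair of features and response, and let the score measure their compatibility. By Theorem 1(b), with probability at least $1-\delta$, the sets $\{y:\hat u(x,y)>\alpha\}$ have training-conditional coverage at least $1-\alpha$ for all $\alpha$. At a single level, the set obtained from Theorem 1(a) has excess coverage $O(\varepsilon(\alpha,\eta,L))$ by Theorem 2.

## 5 Discussion

Conditional validity requires a hold-out set, but a much smaller one than sample splitting suggests. Observations can be used first for calibration and then for training, provided enough remain unseen to check the effect of retraining. The expression (3) gives the cost of that check, up to constants, for the best possible procedure.

These results have limitations. The constants are not optimized and we report no experiments. Each sign test surrenders several ranks, so gains should be expected only when $kt$ is fairly large. The polynomial improvement concerns the hold-out size and the regret; compared with an even split, the saving in total sample size is a factor of two. Finally, we do not know whether the factor $\log N$ for simultaneous validity, or the iterated logarithm in Theorem 5, can be removed.

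## A Technical proofs

### A.1 Validity

**Proof of Lemma 1.** Write $a=|B\setminus A|$ and $b=|A\setminus B|$. Adding an element to $B$, or removing one from $A$, either raises $a$ by one or lowers $b$ by one. Neither change decreases $\mathbb P[\mathrm{Bin}(a+b,1/2)\le a]$. This proves monotonicity.

In case (a), $a\sim\mathrm{Bin}(a+b,1/2)$ given $a+b$, so $S$ is super-uniform.

For (b), let $g=P(R)-P(R')$, $\sigma=P(R\triangle R')\le2\eta+g$, and $\theta=g/\sigma$. Then $P(R'\setminus R)=\sigma(1-\theta)/2$ and $P(R\setminus R')=\sigma(1+\theta)/2$. Multiply the $i$-th binomial term of $S$, for $i\le a$, by $\{(1+\theta)/(1-\theta)\}^{a-i}\ge1$ and extend the sum to all $i$. This gives
$$S\le(1-\theta)^{-a}(1+\theta)^{-b}.$$
If $\theta=1$, then $a=0$ almost surely and the first factor is read as one. By independence of the draws,
$$\mathbb E\sqrt S\le\Big[1-\sigma+\tfrac\sigma2\big(\sqrt{1-\theta}+\sqrt{1+\theta}\big)\Big]^h\le\exp\Big(-\frac{h\sigma\theta^2}{8}\Big)\le\exp\Big(-\frac{hg^2}{8(2\eta+g)}\Big).$$
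The hypothesis implies $g^2\ge(12\lambda/h)(2\eta+g)$. By Markov's inequality, $\mathbb P[S>\alpha]\le\alpha^{-1/2}e^{-3\lambda/2}\le e^{-\lambda}$. ∎

For the next proofs, let $O_j(\tau)=\{l\in H_j:u_{n_j}(X_l)\le\tau\}$. The oracle p-values at each stage are almost surely distinct. Hence $O_j(\tau)=B_j(|O_j(\tau)|)$, and $V_{j,i}$ is the $\rho_j(i)$-th smallest of them, or zero if $\rho_j(i)=0$.

**Proof of Theorem 1.** Condition on the first $n_j$ observations. The regions $\{u_{n_{j-1}}\le t\}$ and $\{u_{n_j}\le t\}$ are then fixed and both have mass $t$. The points in $H_j$ are independent draws from $P$. By Lemma 1(a) and a union bound, with probability at least $1-\delta'$,
$$S\big(O_{j-1}(t)\cap H_j,\ O_j(t)\big)>\delta_j\qquad\text{for all }j\ge1.$$
On this event, suppose $V_{j-1,i}\le t$. Then $B_{j-1}(\rho_{j-1}(i))\subseteq O_{j-1}(t)$. By monotonicity of $S$, the rank $r=|O_j(t)|$ satisfies the condition in (4). Hence $\rho_j(i)\le|O_j(t)|$ and $V_{j,i}\le t$. Induction proves (5), and (a) follows.

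For (b), apply (5) at $t=b_1,\dots,b_{k_0}$. With probability at least $1-\delta_0-k_0\delta'$, we get $V_{J,i}\le b_i$ for all $i\ge1$. For $t<1$, the set $\{\hat u\le t\}$ is empty or equals $\Gamma_{J,i}$ for the largest $i$ with $b_i\le t$. Its mass is therefore at most $t$. ∎

### A.2 Effective level

For an interval $I\subseteq[0,1]$, define $d_I$ like $d_t$, with the supremum over $\tau\in I$.

**Lemma 2.** *Fix $a\in I$ and $x\ge0$. Set $\lambda_j=\log(1/\delta_j)+x$ and*
$$\Delta_j=5\sqrt{d_I(\hat s_{n_{j-1}},\hat s_{n_j})\lambda_j/k_j}+12\lambda_j/k_j,\qquad\tau_j=a-\Delta_1-\dots-\Delta_j.$$
*With probability at least $1-\delta'e^{-x}$, for all $i$ and $j$: if $U_{(i)}\ge a$ and $\tau_j\in I$, then $V_{j,i}\ge\tau_j$.*

**Proof.** Both $\tau_{j-1}$ and $\tau_j$ are functions of the first $n_j$ observations. Condition on these and suppose $\tau_j\in I$, so that $\tau_{j-1}\in I$. The regions $R=\{u_{n_{j-1}}\le\tau_{j-1}\}$ and $R'=\{u_{n_j}\le\tau_j\}$ satisfy $P(R)-P(R')=\Delta_j$ and $P(R'\setminus R)\le d_I(\hat s_{n_{j-1}},\hat s_{n_j})$. By Lemma 1(b), except with probability $\delta_je^{-x}$,
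$$S\big(O_{j-1}(\tau_{j-1})\cap H_j,\ O_j(\tau_j)\big)\le\delta_j.$$
If also $V_{j-1,i}\ge\tau_{j-1}$, then $B_{j-1}(\rho_{j-1}(i))\supseteq O_{j-1}(\tau_{j-1})$. By monotonicity, no $r\le|O_j(\tau_j)|$ satisfies the condition in (4). So $V_{j,i}>\tau_j$. A union bound and induction finish the proof. ∎

**Lemma 3.** *Let $\lambda\ge\log(1/\delta_0)$ and $a=p-3\sqrt{v\lambda/k_0}-2\lambda/k_0>0$, where $p\in(0,1)$ and both $p(1-p)$ and $a(1-a)$ are at most $v$. Then $\mathbb P[U_{(i(p))}<a]\le e^{-\lambda}$.*

**Proof.** Let $b=\sqrt{2k_0v\lambda}+\lambda$. By Bernstein's inequality, each of $\mathrm{Bin}(k_0,p)$ and $\mathrm{Bin}(k_0,a)$ deviates from its mean by $b$ or more, in a given direction, with probability at most $e^{-\lambda}$. Maximality of $i=i(p)$ gives $\mathbb P[\mathrm{Bin}(k_0,p)\le i]>\delta_0$. Hence $i>k_0p-b\ge k_0a+b$, and $\mathbb P[U_{(i)}<a]=\mathbb P[\mathrm{Bin}(k_0,a)\ge i]\le e^{-\lambda}$. ∎

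**Proof of Theorem 2.** Apply Lemma 3 with $p=v=t$ and $\lambda=\log(2/\delta)+x$, and then Lemma 2 with $I=[0,t]$. With probability at least $1-\delta e^{-x}$,
$$V\ge t-3\sqrt{t\lambda/k_0}-2\lambda/k_0-\sum_{j=1}^J\Delta_j;$$
the inequality is trivial when its right side is not positive.

Since $k_0\ge k_1>N/4$ and $d_t\le t$, the two initial corrections and $\Delta_1$ are $O(\sqrt{t(L+x)/N}+(L+x)/N)$. For $j\ge2$ put $h=J-j$. Then $k_j=2^hk$, the disagreement is at most $2^{h\gamma}\eta$, and $\lambda_j\le(h+4)(L+x)$. Therefore
$$\Delta_j\le5\cdot2^{-h(1-\gamma)/2}\sqrt{(h+4)\,\eta(L+x)/k}+12\cdot2^{-h}(h+4)(L+x)/k.$$
Both coefficients are summable in $h$. ∎

**Proof of Corollary 2.** Let $\Delta=\sum_j\Delta_j$ in Lemma 2, with $I=[0,1]$ and $x=0$. Put $L'=\log(2/\delta')$. By the triangle inequality, the expected disagreement is at most $2\omega_k$ at stage 1 and at most $2\omega_{\lceil N/2\rceil}$ afterwards. Summing as above and using Jensen's inequality,
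$$\sqrt N\,\mathbb E\Delta=O\Big(\sqrt{\omega_kL'}+\sqrt{L'/g_N}+L'/g_N\Big).$$
This tends to zero in both cases of the corollary. For every deterministic $a\in(0,1)$, Theorem 1 and Lemma 2 give
$$\mathbb P[V\le a]\ge\mathbb P[U_{(i(t))}\le a]-\delta',\qquad\mathbb P[V<a-\Delta]\le\mathbb P[U_{(i(t))}<a]+\delta'.$$
Take $a=t+y\sqrt{t(1-t)/N}$. By the central limit theorem for binomials, $\mathbb P[U_{(i(t))}\le a]\to\Phi(y+z_{1-\delta})$. This proves (a).

For (b), apply (5) and Lemma 2 at all multiples of $1/N$. With probability at least $1-2N\delta'$, we get $\max_i|V_{J,i}-U_{(i)}|\le\Delta+1/N$. ∎

### A.3 Two families of hard problems

We use the following form of the Cauchy–Schwarz inequality: for any event $E$,
$$\mathbb P_0[E]^2\le\mathbb P_1[E]\ \mathbb E_1\big[(d\mathbb P_0/d\mathbb P_1)^2\big]. \tag{8}$$

**Lemma 4.** *Consider the fixed score $s(x)=x$ and $n$ observations from $P=\mathrm{Unif}[0,1]$. Let $t\le1/2$ and $0<g\le\min\{t,\sqrt{tL/n}\}/10$. Let $Q$ have constant density on each of $[0,t-g)$ and $[t-g,1]$, with mass $t+g$ on the first. Then every $(t,\delta)$-valid procedure has $Q(\Gamma)\le t$ with probability at least $1-\delta^{1/3}$.*

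**Proof.** Validity gives $Q^n[Q(\Gamma)>t]\le\delta$. Also,
$$\int\Big(\frac{dP}{dQ}\Big)^2dQ=1+\frac{4g^2}{(t+g)(1-t-g)}\le1+\frac{9g^2}{t}\le e^{L/(3n)}.$$
By (8), $P^n[Q(\Gamma)>t]^2\le\delta e^{L/3}=\delta^{2/3}$. ∎

The next lemma is the main construction. For $1\le w\le N$, write $q_n=\binom n{w-1}\big/\binom Nw$.

**Lemma 5.** *Let $0\le\Lambda_0<\Lambda_1$ satisfy $(\Lambda_1-\Lambda_0)^2\le\Lambda_1L/3$, and let $\xi>0$. There is a symmetric algorithm with scores $\hat s_n(x)=y(x)-\mathbf 1\{x\in G_n\}$, where $G_0\subseteq\dots\subseteq G_N$, having the following property. For every $(t,\delta)$-valid procedure, there are $P$, $Q$ and an event $\mathcal E$ of probability at least $1-\xi$ such that:*

*(a) under both $P$ and $Q$, the variable $y$ is uniform on $[0,1]$ and independent of $\mathbf 1_{G_n}$; moreover $P(G_n)\le Q(G_n)$, and $P(G_n)=0$ if $\Lambda_0=0$;*

*(b) on $\mathcal E$, for all $n\le N$, the masses $P(G_n)$ and $Q(G_n)$ are within $\xi$ of $1-e^{-\Lambda_0q_n}$ and $1-e^{-\Lambda_1q_n}$, respectively;*

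*(c) $\mathbb P[\mathcal E\text{ and }Q(\Gamma)\le t+\xi]\ge1-\delta^{1/4}$.*

**Proof.** Let $M$ be a large integer. Every $o(1)$ below refers to $M\to\infty$ and is uniform over procedures.

*The algorithm.* Let $W$ range over the $w$-element subsets of $\{1,\dots,M\}$. An observation $x=(a,y,v)$ consists of a label $a\in\{1,\dots,M\}$, a number $y\in[0,1]$, and one bit $v_W$ for each $W\ni a$. This space is a finite union of intervals, so it embeds in $\mathbb R$. Put $x$ in $G_n$ if $x$ and some $w-1$ of the first $n$ observations have distinct labels forming a set $W$, and their $W$-bits have odd sum.

*Two priors.* Under prior $e\in\{0,1\}$, generate the following *block* independently for each $W$. Draw independent Poisson variables $\Pi_W$ and $\Pi'_W$ with means $\Lambda_e/\binom Nw$ and $(\Lambda_1-\Lambda_e)/\binom Nw$. Set
$$Z_W=\mathbf 1\{\Pi_W\ge1\},\qquad Z'_W=\mathbf 1\{\Pi_W+\Pi'_W\ge1\}.$$
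Draw bits $(v_{a,W})_{a\in W}$ uniformly subject to having parity $Z_W$. Set $v'_{a,W}=v_{a,W}+Z_W+Z'_W \pmod 2$. Any proper subset of the bits $(v_{a,W})_{a\in W}$ is uniform and independent of $(\Pi_W,\Pi'_W)$.

Given the blocks, let $P$ be the law of $(a,y,v_a)$ and $Q$ the law of $(a,y,v'_a)$, with $a$ and $y$ independent and uniform. Under prior 1 we have $Q=P$. Let $\mathcal E$ be the event that the $N$ sampled labels are distinct. It is independent of the blocks and has probability $1-o(1)$.

*Masses of the flagged sets.* Let $T$ be the set of training labels. A point from $P$ with label $a$ lies in $G_n$ exactly when $Z_W=1$ for some $W$ with $a\in W\subseteq T\cup\{a\}$. For a point from $Q$, the same holds with $Z'_W\ge Z_W$. This proves (a) for blocks drawn from prior 0.

For fixed $T$ of size $n$, these events are independent across $a\notin T$. Under prior 0, their probabilities are $1-e^{-\Lambda_0q_n}$ and $1-e^{-\Lambda_1q_n}$. Apply Hoeffding's inequality and a union bound over the at most $(M+1)^N$ sets $T$. With prior probability $1-o(1)$, the blocks are such that (b) holds.

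*The data reveal only a Poisson count.* Condition on distinct sampled labels, forming a set $T$ of size $N$. The observed bits for $W\not\subseteq T$ are uniform noise. The total $\sum_{W\subseteq T}\Pi_W$ is Poisson with mean $\Lambda_e$. Given this total, its allocation among the sets $W$, and hence the data, have the same law under both priors. Applying (8) to the two Poisson laws shows that any event $E\subseteq\mathcal E$ determined by the data and the procedure's seed satisfies
$$\mathbb P_0[E]^2\le\mathbb P_1[E]\,e^{(\Lambda_1-\Lambda_0)^2/\Lambda_1}\le\delta^{-1/3}\,\mathbb P_1[E]. \tag{9}$$

*The power is nearly a statistic.* Condition on the data and the seed, on $\mathcal E$. The blocks remain independent, since each is observed through a function of that block alone. Take $a\notin T$ and $W\ni a$. There are two cases.

- If $W\subseteq T\cup\{a\}$, then $v'_{a,W}$ equals $Z'_W$ plus the observed $W$-bits modulo 2. Here $Z'_W$ retains its prior law, which involves only $\Lambda_1$.
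- Otherwise, $v_{a,W}$ and the observed $W$-bits form a proper subset of the block's bits. So $v'_{a,W}$ is uniform.

Thus the conditional law of $v'_a$ is the same under both priors. Let $f_a$ be the Lebesgue measure of $\{y:(a,y,v'_a)\in\Gamma\}$. Then $Q(\Gamma)=M^{-1}\sum_af_a$, and
$$\Psi=M^{-1}\sum_{a\notin T}\mathbb E[f_a\mid\text{data, seed}]$$
is the same function of the data and seed under both priors.

Still conditionally, take the orthogonal Hoeffding decomposition $f_a-\mathbb Ef_a=\sum_{\mathcal W}f_{a,\mathcal W}$ over nonempty collections $\mathcal W$ of blocks. Since $f_a$ depends only on blocks containing $a$, we have $f_{a,\mathcal W}=0$ unless $a$ belongs to every member of $\mathcal W$. At most $w$ labels do so. By Cauchy–Schwarz,
$$\mathrm{Var}\Big(\sum_{a\notin T}f_a\Big)=\sum_{\mathcal W}\mathbb E\Big(\sum_{a\notin T}f_{a,\mathcal W}\Big)^2\le w\sum_{a\notin T}\mathrm{Var}(f_a)\le wM.$$
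Labels in $T$ contribute at most $N/M$ to $Q(\Gamma)$. Hence $|Q(\Gamma)-\Psi|\le\xi/2$ with probability $1-o(1)$ under either prior.

*Conclusion.* Under prior 1, $Q=P$, so validity gives $\mathbb P_1[\mathcal E,\ \Psi>t+\xi/2]\le\delta+o(1)$. By (9) and the previous step,
$$\mathbb P_0[Q(\Gamma)>t+\xi]\le\delta^{1/3}+o(1).$$
Since $\delta^{1/3}<\delta^{1/4}$, for large $M$ some realization of the blocks under prior 0 satisfies (a), (b) and (c) together. ∎

In this construction, (a) shows that $\beta_n$ is concave and that, for $\tau>P(G_n)$,
$$\beta_n(\tau)=1-(1-\tau)\,\frac{1-Q(G_n)}{1-P(G_n)}.$$
Hence, on $\mathcal E$, for $P(G_n)<\tau\le1/2$ and small $\xi$,
$$\beta_n(\tau)=\tau+(1-\tau)\big(1-e^{-(\Lambda_1-\Lambda_0)q_n}\big)+O(\xi). \tag{10}$$

### A.4 Lower bound for a given hold-out size

**Proof of Theorem 3.** Let $\varepsilon_*$ be the largest of the three terms in (3). Since $\beta_{N-k}$ is monotone, it suffices to treat $\tau\in(0,t]$ with $\tau\ge t-\min\{\varepsilon_*,1\}/50$. Note that $\varepsilon_*>L/k$ implies $\varepsilon_*^2\le tL/k<t\varepsilon_*$, so that $\varepsilon_*<t$.

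If $\varepsilon_*=\sqrt{tL/N}>L/k$, apply Lemma 4 with $n=N$ and $g=\varepsilon_*/50$. The fits all coincide, and $\beta_{N-k}(t-g)=t+g>t$.

In the remaining cases we use Lemma 5. The number $kq_{N-k}$ is the probability that a uniform $w$-subset of $\{1,\dots,N\}$ contains exactly one of the last $k$ indices. Averaged over $w\sim\mathrm{Bin}(N,1/k)$, this probability equals $(1-1/k)^{k-1}\ge1/e$. We can therefore fix $w\ge1$ with $q:=q_{N-k}\ge1/(ek)$. Choose the remaining parameters as follows.

- If $\varepsilon_*=L/k$, take $\Lambda_0=0$ and $\Lambda_1=L/3$. Then $P(G_n)=0$.
- If $\varepsilon_*=\sqrt{\eta L/k}>L/k$, take $\Lambda_0=\eta/(2q)$ and $\Lambda_1=\Lambda_0+\sqrt{\Lambda_0L/3}$. On $\mathcal E$, for small $\xi$, we have $P(G_{N-k})\le\eta/2+\xi<\min\{\eta,0.98\,t\}$.

In both cases (7) proves claim (a), and $P(G_{N-k})<\tau$. Also $(\Lambda_1-\Lambda_0)q\ge\varepsilon_*/9$. Using $1-e^{-z}\ge\min\{z,1\}/2$ in (10),
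$$\beta_{N-k}(\tau)\ge\tau+\min\{\varepsilon_*,1\}/36-O(\xi).$$
This exceeds $t+\xi$ for small $\xi$. Lemma 5(c) gives claim (b). ∎

### A.5 Minimax regret

**Proof of Theorem 4.** Write $\ell=Nt$ and $r=\ell^{-1/(3-\gamma)}\ge\ell^{-1/2}$. Constants may depend on $(\delta,\gamma,\kappa)$, and $\ell$ is large.

*Upper bound.* By (6) and the third regularity condition, the regret is at most
$$(\beta_N(t)-\beta_{N-k}(t))_++(t-V)_+/t.$$
With $k=\lceil Nr\rceil$, the first term has mean $O(r)$. Apply Theorem 2 with exponent $\gamma'=(1+\gamma)/2$. Since $n_j-n_{j-1}=k_j$ and $n_{j-1}\ge N/2$ for $j\ge2$,
$$\mathbb E\eta\le\sum_{j\ge2}(k/k_j)^{\gamma'}\kappa t\,(k_j/N)^\gamma=O(tr^\gamma).$$
Because $\varepsilon(t,\eta,L+x)\le(1+x/L)\,\varepsilon(t,\eta,L)$, the ratio $(t-V)_+/\varepsilon(t,\eta,L)$ has an exponential tail. By Cauchy–Schwarz,
$$\frac{\mathbb E(t-V)_+}{t}=O\bigg(\frac1{\sqrt\ell}+\sqrt{\frac{r^{\gamma-1}}{\ell}}+\frac1{\ell r}\bigg)=O(r).$$

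*Lower bound: the instance.* We place the construction of Lemma 5 in a subpopulation of mass $2t$. Fix $K\ge1$ with $2/K^2\le(1-\delta^{1/4})/2$. Use the lemma at level $1/2$, with sample size $N_0=\lceil2\ell+K\sqrt\ell\rceil\le3\ell$ and $w=\lceil1/(3Kr)\rceil$. Then $q:=q_{N_0}\ge w/N_0\ge1/(9K\ell r)$. Set
$$\Lambda_0=r^\gamma/(4q),\qquad\Lambda_1=\Lambda_0+c_0r/q.$$
We have $(\Lambda_1-\Lambda_0)^2/\Lambda_1\le4c_0^2r^{2-\gamma}/q\le36Kc_0^2$. This is at most $L/3$ for a small constant $c_0\le1$.

Call the points of this construction *special*, and add a disjoint interval $[2,3]$ to the sample space. The inlier law is $\tilde P=2tP+(1-2t)\mathrm{Unif}[2,3]$, and the outlier law is $Q$. A point $x\in[2,3]$ receives score $x$. A special point is scored by the algorithm of Lemma 5, trained on the first $m_n$ special observations. Here $m_n$ is the number of special points among the first $n$ observations, capped at $N_0$. The new power curves are $\tilde\beta_n(\tau)=\beta_{m_n}(\tau/(2t))$ for $\tau\le2t$.

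Any $(t,\delta)$-valid procedure $\tilde\Gamma$ for this problem yields a procedure $\Gamma$ for $N_0$ special observations. Mark each of $N$ positions independently with probability $2t$. If more than $N_0$ are marked, return $\emptyset$. Otherwise fill the marked positions with the given observations in order, fill the others with uniform draws from $[2,3]$, and return the special part of $\tilde\Gamma$. Since $P(\Gamma)>1/2$ implies $\tilde P(\tilde\Gamma)>t$, this procedure is $(1/2,\delta)$-valid. Take the $P$ and $Q$ that Lemma 5 provides for it.

*Lower bound: regularity.* The increments $q_m-q_{m-1}$ are nondecreasing in $m$, and the last equals $q(w-1)/N_0$. Hence
$$q_{m'}-q_m\le q\min\{1,(m'-m)(w-1)/N_0\},\qquad m\le m'\le N_0. \tag{11}$$
Let $x=(n'-n)/N\ge1/N$. Since $\mathbb E(m_{n'}-m_n)\le2\ell x\le N_0x$ and $w-1\le1/r$,
$$\mathbb E(q_{m_{n'}}-q_{m_n})\le q\min\{1,x/r\}.$$
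By (7) and Lemma 5(b), the expected disagreement is at most
$$2t\big(r^\gamma\min\{1,x/r\}/4+O(\xi)\big)\le tx^\gamma$$
for small $\xi$. On $\mathcal E$ we have $P(G_m)\le1/4+\xi$, so (10) applies at $\tau=1/2$. Taking $n'=N$ gives
$$\mathbb E(\tilde\beta_N(t)-\tilde\beta_n(t))_+\le c_0x/2+O(\xi)\le x.$$
The third regularity condition follows from concavity.

*Lower bound: regret.* By Chebyshev's inequality, the number of special observations is within $K\sqrt\ell$ of $2\ell$, except with probability $2/K^2$. On that event, $Q(\tilde\Gamma)=Q(\Gamma)$ and $N_0-m_N\le3K\sqrt\ell$. Since $w-1\le\sqrt\ell/(3K)$, inequality (11) gives $q_{m_N}\ge q/2$. By (10) and Lemma 5(c), with probability at least $(1-\delta^{1/4})/2$,
$$\tilde\beta_N(t)-Q(\tilde\Gamma)\ge\tfrac12\big(1-e^{-c_0r/2}\big)-O(\xi)\ge c_0r/10.$$

*Sample splitting.* Let observations be pairs $(y,v)$. Inliers have $y\sim\mathrm{Unif}[0,1]$ and $v=1$. Outliers have independent $y\sim\mathrm{Unif}[0,2t]$ and $v\sim\mathrm{Unif}[0,1]$. Let $a_n=n/(2N)$ and $\hat s_n(y,v)=y-\mathbf 1\{v\le a_n\}$. All disagreements vanish, and
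$$\beta_n(\tau)=a_n+(1-a_n)\tau/(2t),\qquad0<\tau\le2t,$$
so this pair is regular.

A split conformal region with hold-out size $k$ and rank $i$ has false positive rate $U_{(i)}$, the $i$-th smallest of $k$ uniform variables. When $U_{(i)}\le t$, its regret is at least $k/(4N)+(t-U_{(i)})/(4t)$. If the region is valid, Lemma 4 applied to the same rank rule with $n=k$ gives
$$t-U_{(i)}\ge\min\{t,\sqrt{tL/k}\}/10$$
with probability at least $1-\delta^{1/3}$. The expected regret is therefore at least a constant times $k/N+\min\{1,(kt)^{-1/2}\}$, which is at least $\ell^{-1/3}$. ∎

### A.6 Adaptation

**Proof of Theorem 5.** Validity follows from (5), which covers all stages at once, because the budgets sum to at most $\delta$.

Let $\lambda=\log\{(J+1)^3/\delta\}=O(\log\log\ell)$. With $\Delta_j$ from Lemma 2 for $I=[0,t]$ and $x=0$, put
$$E_j=3\sqrt{t\lambda/k_0}+2\lambda/k_0+\Delta_1+\dots+\Delta_j.$$
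The disagreement of the negated scores on $[1-t,1]$ equals that of the original scores on $[0,t]$. Also $p(1-p)\le t$ on both intervals. Apply Theorem 1 and Lemmas 2 and 3 to the original run and to the $J$ negated runs. With probability at least $1-2\delta/(J+1)\to1$, the following hold for all $j\ge1$:

- $F_{n_j}(\bar z_j)\ge t-tk_j/N$;
- if $E_j\le tk_j/N$, then $F_{n_j}(z_j)\ge t-E_j$ and $F_{n_j}(\bar z_j)\le t-tk_j/N+E_j$.

On this event, $2E_j<tk_j/N$ implies $\hat\jmath\ge j$. Further, $\hat\jmath\ge1$ implies $V_{\hat\jmath,i(t)}\ge t(1-k_{\hat\jmath}/N)$.

Let $r=(\lambda/\ell)^{1/(3-\gamma)}$ and fix $K\ge2$. For large $\ell$, there is a stage $j\ge1$ with $Kr\le k_j/N<2Kr$. The first regularity condition and a geometric sum give
$$\frac{\mathbb EE_j}{t}=O\bigg(\sqrt{\frac\lambda\ell}+\sqrt{\frac{\lambda r^{\gamma-1}}{\ell}}+\frac{\lambda}{\ell r}\bigg)=O(r),$$
with constants independent of $K$. By Markov's inequality, $\hat\jmath\ge j$ with probability $1-O(1/K)-o(1)$. In that case, (6) and the third regularity condition bound the regret by
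$$\frac{k_j}{N}+\sum_{j'\ge j}\big(\beta_N(t)-\beta_{n_{j'}}(t)\big)_+.$$
By the second regularity condition, this has mean at most $(1+2\kappa)k_j/N=O(Kr)$. Since $K$ is arbitrary, the regret is $O_{\mathbb P}(r)$. ∎
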